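\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\title{On the consistency and the symmetry algebra of a class of higher order lattice potential KdV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the partial difference equations of lattice potential KdV type which Svinin attached to pairs of co-prime numbers $(n,h)$. We prove that they are multidimensionally consistent, and that the flows conjectured to be their symmetries are sums over lattice paths and are indeed symmetries. For every $(n,h)\ne(1,1)$ we then find all local symmetries, of any order and with any explicit dependence on the lattice variables. They are spanned by two commuting hierarchies, one master symmetry and $2(n+h)-1$ point symmetries.
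\end{abstract}

\section{Introduction}

The Volterra-type equation $v_i'=1/(v_{i+1}-v_{i-1})$ is the first of infinitely many generalized symmetries of the lattice potential KdV (lpKdV) equation
\begin{equation}
(\bar v_i-v_{i+1})(\bar v_{i+1}-v_i)=\alpha,\label{H1}
\end{equation}
where $v_i=v_{i,j}$ and $\bar v_i=v_{i,j+1}$. Equation (\ref{H1}) is three-dimensionally consistent \cite{ABS}, and it has a hierarchy of symmetries and a master symmetry in each lattice direction \cite{RH}.

Svinin \cite{S14} included (\ref{H1}) in the following class. Let $n,h$ be co-prime positive integers, let $N=n+h$, and let $\sigma$ be the cyclic permutation $l\mapsto l+h \bmod N$ of $\{0,\dots,N-1\}$. The equation is
\begin{equation}
I_i\equiv\prod_{l=0}^{N-1}\left(\bar v_{i+l}-v_{i+\sigma(l)}\right)=\alpha,\qquad \alpha\ne0.\label{E}
\end{equation}
He found its zero-curvature representation and a hierarchy of flows, and made three hypotheses: the flows are polynomial in the quantities $1/(v_{i+h}-v_{i-n})$, they coincide for $(n,h)$ and $(h,n)$, and they are symmetries of (\ref{E}). He also asked whether (\ref{E}) is consistent in the sense of Adler and Postnikov \cite{AP}, who had established this property for two other families. For $h=1$ the first hypothesis, and the third one for the first flow, go back to \cite{S11}.

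We answer the question and prove the three hypotheses for all $(n,h)$ (Theorems \ref{cons} and \ref{paths}). Our main result, Theorem \ref{main}, gives the whole Lie algebra of local symmetries of (\ref{E}) for $N\ge3$. It shows, in particular, that Svinin's flows are the only higher symmetries along the direction $i$. Hence the lowest order of such a symmetry is $nh$, although the equation has order $n+h-1$, and this direction has no local master symmetry.

Some ingredients are known. The quad system which accompanies (\ref{E}) turns out to be the additive potential form of a $\Z_N$ graded system of Fordy and Xenitidis \cite{FX}. They gave a first symmetry and a master symmetry for their systems, and our $R$ and $M$ are the counterparts of these for (\ref{E}). The superposition formula is a form of the lattice potential KP equation \cite{NCWQ}, and we iterate it in the manner of Crum \cite{Crum}. Resolvents and squared eigenfunctions are standard sources of symmetries, and the analysis of leading coefficients belongs to the symmetry approach \cite{LY,MWX}. To our knowledge, no classification of the symmetries of (\ref{E}) has been given before.

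Section \ref{s2} collects the linear equations that we need. Section \ref{s3} deals with consistency. In section \ref{s4} we construct symmetries, and in section \ref{s5} we prove that there are no others.

\section{Linear equations and linear solutions}\label{s2}

\subsection{The quadratic equation and the zero-curvature representation}

We call the sequence $(v_{i,j})_{i\in\Z}$ the row $j$. A bar or an underbar marks the next or the previous row. Put
\[
g_x=\bar v_x-v_{x+h},\quad f_x=\bar v_x-v_{x-n},\quad s_x=v_{x+h}-v_{x-n},\quad c_x=1/s_x ,
\]
so that $f_x-g_x=s_x$ and $f_{x+h}-g_{x-n}=\bar s_x$. For fixed $i$, the factor $e_l=\bar v_{i+l}-v_{i+\sigma(l)}$ of $I_i$ equals $g_{i+l}$ if $l<n$ and $f_{i+l}$ if $l\ge n$. With $x=i+n$, the relation $I_{i+1}=I_i$ is the quadratic equation
\begin{equation}
g_xf_{x+h}=g_{x-n}f_x .\label{Q}
\end{equation}
As shown in \cite{S14}, it is the compatibility condition of
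\[
\phi_{x+h}=s_x\phi_x+\mu\phi_{x-n},\qquad \bar\phi_x=\phi_{x+h}+g_x\phi_x .
\]
For the vector $(\phi_i,\dots,\phi_{i+N-1})$ this gives $V_{i+1}U_i=\bar U_iV_i$, where $U_i=U(s_{i+n})$,
\begin{gather*}
U(\tau)(\phi_0,\dots,\phi_{N-1})=(\phi_1,\dots,\phi_{N-1},\mu\phi_0+\tau\phi_n),\\
V_i=\operatorname{diag}(e_0,\dots,e_{N-1})+\sum_{l<n}E_{l,l+h}+\mu\sum_{l\ge n}E_{l,l-n},
\end{gather*}
and $E_{kl}$ are the matrix units. Since $\sigma$ is an $N$-cycle, $\det V_i=\alpha-(-1)^N\mu^h$. Fix a root $\mu_0$ of this polynomial. There is a nowhere vanishing sequence $\chi$, unique up to a factor, such that
\begin{equation}
\chi_{x+h}=-g_x\chi_x,\qquad \mu_0\chi_{x-n}=-f_x\chi_x .\label{chi}
\end{equation}
Indeed, the two steps commute by (\ref{Q}), and a closed path of $n$ steps $+h$ and $h$ steps $-n$ multiplies $\chi$ by $(-1)^N\alpha/\mu_0^h=1$. The vector $(\chi_i,\dots,\chi_{i+N-1})$ spans $\ker V_i(\mu_0)$ and determines all $e_l$.

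\subsection{The linearized equation}

Equation (\ref{E}) can be solved rationally for each of its corner variables. Therefore all $v_{i,j}$ are rational functions of the independent \emph{dynamical variables} $v_{i,0}$ $(i\in\Z)$ and $v_{l,j}$ $(0\le l\le N-2,\ j\ne0)$. Any other row and any other $N-1$ consecutive columns serve equally well. Let $\F$ be the field of functions of finitely many dynamical variables that are meromorphic outside an algebraic hypersurface. It contains the rational functions. The shifts $\Lambda\colon i\mapsto i+1$ and $\Theta\colon j\mapsto j+1$ act on $\F$.

A family $K_{i,j}\in\F$ is \emph{local} if $K_{i,j}$ involves only $v_{y,j'}$ with $|y-i|,|j'-j|\le C$, where $C$ does not depend on $(i,j)$. A \emph{symmetry} is a local family that satisfies the linearization of $\log I_i=\log\alpha$,
\begin{equation}
\A\bar K=\B K,\qquad (\A w)_i=\sum_{l=0}^{N-1}\frac{w_{i+l}}{e_l},\qquad (\B w)_i=\sum_{l=0}^{N-1}\frac{w_{i+\sigma(l)}}{e_l}.\label{lin}
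\end{equation}
It defines a derivation of $\F$ by $\partial_Kv_{i,j}=K_{i,j}$, and symmetries form a Lie algebra with the bracket $[K,K']=\partial_KK'-\partial_{K'}K$. A symmetry is \emph{autonomous} if $K_{i,j}=\Lambda^i\Theta^jK_{0,0}$, that is, if $\partial_K$ commutes with both shifts. A function is \emph{translation invariant} if it is unchanged when one constant is added to all $v_{i,j}$.

\subsection{Linear solutions}

Fix $\beta$ with $\beta^N=\alpha$. Equation (\ref{E}) has the solutions $v_{i,j}=\xi i+\eta j+\text{const}$ with
\begin{equation}
g=\eta-h\xi=\beta t^h,\qquad f=\eta+n\xi=\beta t^{-n}.\label{vac}
\end{equation}
We call them \emph{linear solutions}, and we always assume that $t\ne0$, $t^N\ne1$ and $n+ht^N\ne0$.

By a \emph{row family} we mean functions $F_j\in\F$, $j\in\Z$, such that $F_j$ involves only $v_{y,j}$ with $|y|\le C$, where $C$ does not depend on $j$.

\begin{lemma}\label{control}
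(a) A row family with $F_{j+1}=F_j$ for all $j$ is constant.

(b) Let $a,b$ be rational translation invariant functions of the rows $0$ and $1$. Suppose that they are regular at a linear solution and that $a=1$, $b\ne0$ there. Then no translation invariant function $k\in\F$ of the row $0$ satisfies $\Theta k=ak+b$.
\end{lemma}

\begin{proof}
Write $[m]=1+\Lambda+\dots+\Lambda^{m-1}$. At a linear solution
\[
\A=g^{-1}[n]+f^{-1}\Lambda^n[h],\qquad \A-\Lambda^n\B=g^{-1}[n](1-\Lambda^N).
\]
The polynomial $\A$ does not vanish at the roots of $[n]$, because $[n]$ and $[h]$ are co-prime. At $\Lambda=1$ it equals $(n+ht^N)/g\ne0$, and at the other $N$th roots of unity it equals $(g^{-1}-f^{-1})[n]\neq0$. So $\A$ and $\B$ are co-prime.

Let $w^0=0$ and $\A w^{j+1}=\B w^j$ for $0\le j<L$. Then $\A^jw^j=0$. If $w^L$ vanishes at $L(N-1)$ consecutive sites, it therefore vanishes identically. In that case $w^{L-1}$ is killed by both $\B$ and $\A^{L-1}$, so it is zero, and so on. By the inverse function theorem, near a linear solution we may replace the dynamical variables of the rows $1,\dots,L$ by any $L(N-1)$ consecutive entries of the row $L$.

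For (a), take $L$ so large that these entries include all arguments of $F_L$. Then the two sides of $F_L=F_0$ depend on disjoint sets of coordinates, so they are constant.

For (b), iteration gives $\Theta^Lk=a_Lk+b_L$, with $a_L,b_L$ holomorphic near the linear solution. Fix a generic row $0$ close to the linear one. For large $L$ this formula extends $k$ holomorphically to a neighbourhood of the row $L$ of the linear solution. By translation invariance, $k$ is holomorphic at every row of that solution and takes the same value at each. This forces $b=0$ there, a contradiction.
\end{proof}

\section{Darboux transformations and multidimensional consistency}\label{s3}

\subsection{Superposition formula}

Let $\alpha_1,\alpha_2,\dots$ be distinct and nonzero, and let the pair of rows $(v,v^p)$ satisfy (\ref{E}) with $\alpha=\alpha_p$. By (\ref{Q}), the quantity
\[
\vartheta^p_x=(v^p_y-v_{x+h-n})(v^p_x-v_y)
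\]
is the same for $y=x+h$ and for $y=x-n$. Define
\begin{equation}
v^{pq}_x=v^{qp}_x=v_{x+h-n}+\frac{\vartheta^p_x-\vartheta^q_x}{v^p_x-v^q_x}.\label{sup}
\end{equation}
For both values of $y$ this can be rearranged as
\begin{equation}
v^{pq}_x-v^p_y=(v^q_x-v_y)\,\frac{v^p_y-v^q_y}{v^p_x-v^q_x}.\label{tel}
\end{equation}
Put $x=i+l$, $y=i+\sigma(l)$ and multiply over $l$. The fractions cancel, so the pair $(v^p,v^{pq})$ satisfies (\ref{E}) with $\alpha_q$. In the same way $(v^q,v^{pq})$ satisfies it with $\alpha_p$.

Formula (\ref{sup}) closes on any $N-1$ consecutive columns. For the columns $0,\dots,N-2$ it reads
\begin{equation}
\begin{aligned}
v^{pq}_l&=\frac{(v^p_l-v_{\sigma(l)})v^p_{\sigma(l)}-(v^q_l-v_{\sigma(l)})v^q_{\sigma(l)}}{v^p_l-v^q_l},\qquad l\ne n-1,\\
v^{pq}_{n-1}&=v_{h-1}+\frac{\alpha_p/\Pi^p-\alpha_q/\Pi^q}{v^p_{n-1}-v^q_{n-1}},\qquad \Pi^p=\prod_{l\ne n-1,\,N-1}(v^p_l-v_{\sigma(l)}).
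\end{aligned}\label{quad}
\end{equation}
Here we used (\ref{E}) in the form $\vartheta^p_{n-1}\Pi^p=\alpha_p$. If the components are numbered along the cycle $\sigma$, the system (\ref{quad}) depends only on $N$. It is the system from \cite{FX} mentioned in the introduction.

\subsection{Consistency}

The definition in \cite{AP} has two parts. First, for generic initial data, the values $v^{pq}$ given by the quad system and by its shifts in $i$ must agree with each other and with both equations (\ref{E}). Second, the quad system must be consistent around every cube.

\begin{theorem}\label{cons}
For all co-prime $n,h$, equations (\ref{E}) and (\ref{quad}) are multidimensionally consistent. If $\chi^p$ is the solution of (\ref{chi}) for the pair $(v,v^p)$, then
\begin{equation}
v^{1\dots k}_x=v_{x+kh}-\frac{\det\bigl(\chi^p_{x+lh}\bigr)_{p=1,\dots,k;\ l=0,\dots,k-2,k}}{\det\bigl(\chi^p_{x+lh}\bigr)_{p=1,\dots,k;\ l=0,\dots,k-1}}.\label{cas}
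\end{equation}
\end{theorem}

\begin{proof}
Generic initial data extend to whole rows $v,v^p$, so the first part has just been proved.

Attach to the step from $v$ to $v^p$ the operator $D^p=\Lambda^h+v^p_x-v_{x+h}$. It kills $\chi^p$, and $D^p\chi^q=(v^p-v^q)\chi^q$. By (\ref{tel}), the latter sequence is killed by the operator of the step from $v^p$ to $v^{pq}$. Now make the steps $1,\dots,k$ in any order. By induction, the product of their operators kills $\chi^1,\dots,\chi^k$. This product is monic of degree $k$ in $\Lambda^h$, and its next coefficient is $v^{1\dots k}_x-v_{x+kh}$. Cramer's rule gives (\ref{cas}), which does not depend on the order of the steps.

No denominator vanishes identically. Indeed, for $v_x=\xi x$ and $v^p=v+\eta_p$ the numbers $\eta_p$ are distinct, (\ref{sup}) gives $v^{pq}=v+\eta_p+\eta_q$, and the lower determinant is a nonzero multiple of a Vandermonde determinant.
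\end{proof}

\section{Generalized symmetries}\label{s4}

\subsection{The first class of symmetries}

The $m$th flow of \cite{S14} is
\begin{equation}
\partial_mv_i=v_i'\sum_{0\le\lambda_1\le\dots\le\lambda_{mh-1}\le mn-1}\ \prod_{k=1}^{mh-1}T_{i+\lambda_kh-(k-1)n}.\label{Sv}
\end{equation}
Here $v'_x=u_x\cdots u_{x+n-1}$ and $T_x=u_{x-n}\cdots u_{x+h-1}$, and the auxiliary field $u$ is tied to $v$ by $c_x=u_x\cdots u_{x+h-1}$.

Consider the paths $x=x_0,x_1,\dots,x_{p+q}$ in $\Z$ that consist of $p$ steps $+h$ and $q$ steps $-n$. Put
\[
Z^{p,q}_x=\sum_{\text{paths}}c_{x_0}c_{x_1}\cdots c_{x_{p+q}},\qquad P_m(i)=Z_i^{mn-1,\,mh-1}.
\]

\begin{theorem}\label{paths}
The right-hand side of (\ref{Sv}) equals $P_m(i)$. It is the same function of $v$ for $(n,h)$ and for $(h,n)$, and it is a symmetry of (\ref{E}).
\end{theorem}

\begin{proof}
Write $u_x=\gamma_x/\gamma_{x+1}$. Then $c_x=\gamma_x/\gamma_{x+h}$, $v'_x=\gamma_x/\gamma_{x+n}$ and $T_x=\gamma_{x-n}/\gamma_{x+h}$. A path in $P_m(i)$ ends at $i+n-h$, so its weight is
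\[
\frac{\gamma_i}{\gamma_{i+n}}\prod_k\frac{\gamma_{x_{k+1}}}{\gamma_{x_k+h}} .
\]
A step $+h$ contributes $1$ to this product, and a step $-n$ from $y$ contributes $T_y$. The $k$th step $-n$ starts at $i+\lambda_kh-(k-1)n$, where $\lambda_k$ counts the earlier steps $+h$. This proves the first claim.

For the pair $(h,n)$ the weight of a vertex $y$ is $1/(v_{y+n}-v_{y-h})=c_{y+n-h}$. Reversing a path of $P_m(i)$ and moving it by $h-n$ gives a weight-preserving bijection onto the paths for $(h,n)$. This proves the second claim.

For the third one we use power series in commuting symbols $A,B$, with the rules $AF_x=F_{x+h}A$ and $BF_x=F_{x-n}B$. The inverse of $\mathcal L=s_x-A-B$ is
\[
G=\sum_{k\ge0}\bigl(c_x(A+B)\bigr)^kc_x=\sum_{p,q}Z_x^{p,q}A^pB^q .
\]
We have $\mathcal L=(f_x-B)-(g_x+A)$ and $\bar{\mathcal L}=(f_{x+h}-B)-(g_{x-n}+A)$, while (\ref{Q}) says that $(f_{x+h}-B)(g_x+A)=(g_{x-n}+A)(f_x-B)$. Hence $\bar{\mathcal L}(g_x+A)=(g_{x-n}+A)\mathcal L$ and $\bar{\mathcal L}(f_x-B)=(f_{x+h}-B)\mathcal L$. Equivalently,
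\[
(g_x+A)G=\bar G(g_{x-n}+A),\qquad (f_x-B)G=\bar G(f_{x+h}-B).
\]
Let $Z'=Z^{mn,mh-1}$ and $Z''=Z^{mn-1,mh}$. The coefficient of $A^{mn}B^{mh-1}$ in the first identity and that of $A^{mn-1}B^{mh}$ in the second one give
\[
\bar P_m(x)-P_m(x+h)=g_x(Z'_x-\bar Z'_x),\qquad \bar P_m(x)-P_m(x-n)=-f_x(Z''_x-\bar Z''_x).
\]
Therefore
\[
(\A\bar P_m-\B P_m)_i=J_i-\bar J_i,\qquad J_i=\sum_{l=0}^{n-1}Z'_{i+l}-\sum_{l=n}^{N-1}Z''_{i+l}.
\]
Deleting the first or the last vertex of a closed path shows that
\[
s_xZ_x^{mn,mh}=Z''_{x+h}+Z'_{x-n}=Z''_x+Z'_x .
\]
With $x=i+n$ this means $J_{i+1}=J_i$. A shift invariant function of finitely many entries of a row is constant, so $J=\bar J$.
\end{proof}

For example, if $(n,h)=(3,2)$ there are three paths, and $P_1(0)=c_0c_2c_4c_1+c_0c_2c_{-1}c_1+c_0c_{-3}c_{-1}c_1$, in agreement with the list in \cite{S14}.

The rightmost argument of $P_m(i)$ is $v_{i+mnh}$. It occurs only in the path that makes all its steps $+h$ first. Thus
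\begin{equation}
\frac{\partial P_m(i)}{\partial v_{i+mnh}}=-\prod_{k=0}^{mn-1}c_{i+kh}\prod_{k=0}^{mh-1}c_{i+(mn-1)h-kn}.\label{top}
\end{equation}

\subsection{The second class of symmetries}

Let $\chi$ and $\underline\chi$ be the sequences (\ref{chi}) of the pairs $(v,\bar v)$ and $(\underline v,v)$. Their ratio $\varrho=\chi/\underline\chi$ satisfies
\begin{equation}
\underline g_x\varrho_{x+h}=g_x\varrho_x,\qquad \underline f_x\varrho_{x-n}=f_x\varrho_x .\label{rho}
\end{equation}
This gives $\B\varrho=\underline\A\varrho$ term by term. For $x=i+n$, the difference $(\underline\A\varrho)_{i+1}-(\underline\A\varrho)_i$ equals
\[
\frac{\varrho_x}{\underline g_x}-\frac{\varrho_{x-n}}{\underline g_{x-n}}+\frac{\varrho_{x+h}}{\underline f_{x+h}}-\frac{\varrho_x}{\underline f_x}
=\frac{\varrho_x\,(\underline f_{x+h}-f_x+g_x-\underline g_{x-n})}{\underline g_x\underline f_{x+h}}=0
\]
by (\ref{Q}) and (\ref{rho}). So $\underline\A\varrho$ does not depend on $i$, and we may normalize $\varrho$ by $\underline\A\varrho=1$. Call the result $R$. With $l_k=kh\bmod N$, it is the rational function given by
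\begin{equation}
\frac1{R_i}=\sum_{k=0}^{N-1}\frac{e_{l_0}\cdots e_{l_{k-1}}}{\underline e_{l_0}\cdots\underline e_{l_k}},\qquad\text{and}\qquad \A\bar R=\B R=1 .\label{R}
\end{equation}
Thus $R$ is a symmetry. Since $\A\bar v-\B v=N$, so is
\[
M_{i,j}=NjR_{i,j}-v_{i,j}.
\]
We put $R_1=R$ and $R_{m+1}=[M,R_m]$.

Finally, the two variables in each factor of (\ref{E}) have the same value of $i+hj$ modulo $N$. This gives the point symmetries
\begin{equation}
a_{i+hj}+b_{i+hj}v_{i,j},\qquad a_{k+N}=a_k,\quad b_{k+N}=b_k,\quad b_0+\dots+b_{N-1}=0 .\label{point}
\end{equation}

\section{The complete list of symmetries}\label{s5}

\begin{theorem}\label{main}
Let $n,h$ be co-prime and $n+h\ge3$. The Lie algebra of all symmetries of (\ref{E}) has a basis that consists of
\[
P_1,P_2,\dots,\qquad R_1,R_2,\dots,\qquad M
\]
and of $2N-1$ point symmetries (\ref{point}). The autonomous symmetries are the linear combinations of $1$, $P_m$ and $R_m$, and they commute with each other.
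\end{theorem}

The proof rests on two lemmas, one for each lattice direction.

\subsection{Symmetries that depend on one row}

\begin{lemma}\label{row}
Let $N\ge3$. Let $K$ be a local family such that $K_{i,j}$ involves only the row $j$, and such that $\A\bar K-\B K=\gamma_j$ on the rows $j,j+1$, with constants $\gamma_j$. Then $K$ is a linear combination of the $P_m$ plus $a_{i+hj}+b_{i+hj}v_{i,j}$, where $a,b$ are $N$-periodic, and $\gamma_j=b_0+\dots+b_{N-1}$.
\end{lemma}

\begin{proof}
A matrix $(C_{i,y})$ has order $\le q$ if $C_{i,y}=0$ for $y>i+q$. We treat such matrices as series in $\Lambda^{-1}$. Let $K_*=(\partial K_{i,j}/\partial v_{y,j})$, and let the order of $K$ be the largest order of $K_*$ over all $j$. Put
\[
\D=\A^{-1}\B=\sum_{d\ge0}r_i^{(d)}\Lambda^{-d},\qquad r_i=r_i^{(0)}=f_i/g_{i-h}.
\]
The column $y$ of $\D$ is the variation of $\bar v$ caused by a variation of $v_y$. Differentiate the equation for $K$ along these variations. The coefficients in $(\A w)_i$ and $(\B w)_i$ involve no column beyond $i+N-1$, so $\A\bar K_*\D-\B K_*$ has order $\le N-1$. Hence
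\begin{equation}
\bar K_*\D-\D K_*\quad\text{has order}\le0 .\label{formal}
\end{equation}
Linearizing (\ref{Q}) at $x=i-h$ gives
\[
\left(g_{i-h}+\bar s_{i-h}\Lambda^{-h}-f_{i-h}\Lambda^{-N}\right)\D=f_i-s_{i-h}\Lambda^{-n}-g_{i-N}\Lambda^{-N}.
\]
So $\D$ is a power series in $\Lambda^{-h}$ and $\Lambda^{-n}$. At a linear solution
\begin{equation}
\D=\frac fg-\frac{sf}{g^2}\Lambda^{-h}-\frac sg\Lambda^{-n}+\cdots,\label{Dlin}
\end{equation}
where the dots stand for terms of degree at least two in $\Lambda^{-h},\Lambda^{-n}$.

\medskip\noindent\emph{Step 1: the leading coefficient.} Let $K$ have order $q\ge1$. Fix $i$ and put $k_j=\partial K_{i,j}/\partial v_{i+q,j}$. By (\ref{formal}),
\begin{equation}
k_{j+1}\,r_{i+q}=r_i\,k_j ,\label{hom}
\end{equation}
where $r$ is taken on the rows $j,j+1$. We claim that a nonzero row family can satisfy (\ref{hom}) only if $q=mnh$, and that it is then a constant multiple of (\ref{top}).

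Take $i=0$, and let $p_j$ be the function (\ref{top}) for $m=1$ on the row $j$. It satisfies (\ref{hom}) with $nh$ in place of $q$. So both $k_j\Lambda^qp_j$ and $p_j\Lambda^{nh}k_j$ satisfy (\ref{hom}) with $q+nh$ in place of $q$. Their ratio is constant by Lemma \ref{control}(a), which gives
\[
(1-\Lambda^{nh})\log k_0=-(1-\Lambda^q)\pi(\Lambda)\log s_0+\text{const},\qquad
\pi(\zeta)=\sum_{l=0}^{n-1}\zeta^{lh}+\zeta^{(n-1)h}\sum_{l=0}^{h-1}\zeta^{-ln}.
\]
The operators $\delta_x=\sum_{l\in\Z}\Lambda^{-lnh}\,\partial/\partial v_{x+lnh}$ kill the left-hand side. For constants $a_y$ we have
\[
\delta_x\sum_ya_y\log s_y=\hat a_{x-h}c_{x-h}-\hat a_{x+n}c_{x+n},\qquad \hat a_y=\sum_la_{y+lnh},
\]
which vanishes for all $x$ only if $\hat a=0$. Therefore $(1-\zeta^q)\pi(\zeta)=0$ whenever $\zeta^{nh}=1$. If $n>1$, then $\pi(\zeta)=h\zeta^{-h}\neq0$ at a primitive $n$th root of unity. If $h>1$, then $\pi(\zeta)=n\ne0$ at a primitive $h$th root. Thus $n$ and $h$ divide $q$, that is, $q=mnh$. The ratio of $k_j$ to (\ref{top}) is now constant by Lemma \ref{control}(a), and the claim follows.

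Consequently there are constants $\kappa_i$ such that $\widetilde K_{i,j}=K_{i,j}-\kappa_iP_m(i)$ has order less than $q$.

\medskip\noindent\emph{Step 2: $\kappa_i$ does not depend on $i$.} Suppose that it does. Since $n,h$ are co-prime, they are not both periods of $\kappa$. Let $d$ be the smallest element of $\{n,h\}$ that is not a period. If $d$ is the larger of $n,h$, then the smaller one is a period, so it is at least $2$ and does not divide $d$. In both cases $d<nh$, since $N\ge3$.

In both cases $[\kappa,\D]=\sum_{d'}(\kappa_i-\kappa_{i-d'})r_i^{(d')}\Lambda^{-d'}$ has no terms with $d'<d$, and $r^{(d)}\ne0$ at linear solutions by (\ref{Dlin}). Applying (\ref{formal}) to $K$ and to $P_m$, we see that
\[
\bar{\widetilde K}_*\D-\D\widetilde K_*+[\kappa,\D]P_{m*}\quad\text{has order}\le0 .
\]
The numbers $q-d,\dots,q-1$ are positive and not divisible by $nh$. By the claim of Step 1, $\widetilde K$ therefore has order $\le q-d$. Choose $i$ with $\kappa_i\ne\kappa_{i-d}$. Then $\tilde k_j=\partial\widetilde K_{i,j}/\partial v_{i+q-d,j}$ satisfies
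\[
\tilde k_{j+1}\,r_{i+q-d}-r_i\,\tilde k_j=-(\kappa_i-\kappa_{i-d})\,r_i^{(d)}\,\frac{\partial P_m(i-d)}{\partial v_{i-d+q}} .
\]
By the same claim, at most one row family solves this equation. The equation is invariant under the shift of $j$ and under translations of $v$. Hence $\tilde k_j=\Theta^j\tilde k_0$, and $\tilde k_0$ is translation invariant. At a linear solution $r_{i+q-d}=r_i$, while the right-hand side is nonzero. This contradicts Lemma \ref{control}(b).

\medskip\noindent\emph{Step 3: order zero.} By subtracting multiples of the $P_m$ we can now make the order of $K$ at most $0$. The function (\ref{top}) contains the factor $c_i$, so it depends on $v_{i-n}$. Thus Step 1 shows that in a solution of positive order some $K_{i,j}$ involves a variable to the left of $i$. The reflection $i\mapsto-i$ turns (\ref{E}) into the equation for $(h,n)$. Applying the last remark to the reflected family, we conclude that our $K_{i,j}$ depends only on $v_{i,j}$.

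The equation for $K$ becomes
\[
\sum_{l=0}^{N-1}\frac{K_{i+l,j+1}(y_l+e_l)-K_{i+\sigma(l),j}(y_l)}{e_l}=\gamma_j ,
\]
where the $y_l$ are free and the $e_l$ are subject only to $\prod e_l=\alpha$. Differentiation in $y_l$ shows that $K_{i,j}=a_{i,j}+b_{i,j}v_{i,j}$ with $b_{x,j+1}=b_{x+h,j}=b_{x-n,j}$. The functions $1,1/e_0,\dots,1/e_{N-1}$ are linearly independent. So $a$ obeys the same relations, and $\gamma_j=\sum_lb_{i+l,j+1}$. These relations say that $a$ and $b$ depend only on $i+hj$ modulo $N$.
\end{proof}

\subsection{Local linear maps}

For a given solution, let $W_j$ be the space of variations of the row $j$ that are compatible with a fixed row $j-1$. This is the kernel of the corresponding operator $\A$, and it has dimension $N-1$. Let $W'_j$ be the space of such variations of the two rows $j,j+1$. It has the subspace $W_{j+1}$ and the quotient $W_j$.

For every $i$, the entries in the columns $i,\dots,i+N-2$ are coordinates on these spaces. Consider a linear map between two of them that depends on the solution. We call it \emph{local} if, for every $i$, its matrix in these coordinates has entries in $\F$ that involve only $v_{y,j'}$ with $|y-i|,|j'|\le C$, where $C$ does not depend on $i$. Products and inverses of local maps are local.

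\begin{lemma}\label{schur}
A local endomorphism of $W_j$ is a constant scalar. A local endomorphism of $W'_j$ induces one and the same constant scalar on $W_{j+1}$ and on $W_j$.
\end{lemma}

\begin{proof}
After a shift of $j$, we may assume that $j\ge1$ and that all rows involved lie between $0$ and $L$. Let $\varepsilon=\mu-\mu_0$ and $\OO_L=\C[\varepsilon]/(\varepsilon^L)$. Let $\PP_L$ be the variety of vectors in $\OO_L^N$ that are nonzero modulo $\varepsilon$, taken up to invertible factors. It is irreducible of dimension $L(N-1)$.

\medskip\noindent\emph{Step 1: new coordinates.} Let $V^k_i$ be the matrix $V_i$ on the rows $k,k+1$. The determinant of $V_i^{L-1}\cdots V_i^0$ has a zero of order $L$ at $\varepsilon=0$. There the product generically has rank $N-1$. Indeed, at a linear solution all its factors coincide, and $0$ is a simple eigenvalue of $V_i(\mu_0)$, since the principal minors of order $N-1$ add up to $\alpha(n/g+h/f)\ne0$. Hence the kernel of the product in $\OO_L^N$ is a point $X_i\in\PP_L$.

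Conversely, $X_i$ modulo $\varepsilon$ spans $\ker V_i^0(\mu_0)$, and so determines $V^0_i$. The vector $\varepsilon^{-1}V_i^0X_i$ modulo $\varepsilon^{L-1}$ then plays the same role for the remaining factors. It is nonzero modulo $\varepsilon$ because $\det V^0_i$ has a simple zero. Thus, given the row $0$, the class of $X_i$ modulo $\varepsilon^k$ determines the rows $1,\dots,k$. The dimensions agree, so the correspondence is birational.

It follows that, for every $i$, the rows $0,\dots,L$ have the coordinates $(s_y)_{y\in\Z}$, taken on the row $0$, and
\[
z_i=(v_{i,0},\dots,v_{i+N-1,0};X_i)\in\C^N\times\PP_L .
\]
The spaces $W_j$ and $W'_j$ become the tangent spaces to the fibres of $\PP_j\to\PP_{j-1}$ and of $\PP_{j+1}\to\PP_{j-1}$, where $\PP_0$ is a point. By the zero-curvature equation, $z_{i+1}=S_\tau z_i$ with $\tau=s_{i+n}$, where
\[
S_\tau(v_0,\dots,v_{N-1};X)=(v_1,\dots,v_{N-1},v_0+\tau;\,U(\tau)X).
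\]

\medskip\noindent\emph{Step 2: invariance.} In the coordinates attached to $i$, a local endomorphism is a field $H_i$ on $\C^N\times\PP_L$. This field may depend on the $s_y$ with $|y-i|$ bounded. For $i'>i$, the fields $H_i$ and $H_{i'}$ are related by the map $S_{s_{i'+n-1}}\cdots S_{s_{i+n}}$. Taking $i'$ large, we see that $H_i$ does not depend on $s_y$ for $y<i+n$. Comparison with a far column on the left excludes $y\ge i+n$ as well.

So $H_i$ depends only on $z_i$, and $S_\tau$ carries $H_i$ to $H_{i+1}$ for every $\tau$. Hence $H_0$ is invariant under the one-parameter groups $S_0^{-k}(S_0^{-1}S_\tau)S_0^k$, $0\le k<N$. The $k$th of them adds $\tau$ to $v_k$ and multiplies $X$ by $1+\tau Y_k$, where
\[
Y_k=\mu^{-1}E_{k,k+n}\quad(k<h),\qquad Y_k=E_{k,k-h}\quad(k\ge h).
\]
These matrices form a single $N$-cycle. After a permutation and a rescaling of the basis they become $E_{01},\dots,E_{N-2,N-1}$ and $\nu E_{N-1,0}$, with $\nu=\mu^{-h}$. The Lie algebra that they generate contains $\nu^k\mathfrak{sl}_N(\C)$ for all $k\ge1$. As $\nu$ is invertible and generates $\OO_L$, this algebra is $\mathfrak{sl}_N(\OO_L)$.

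The algebra $\mathfrak{sl}_N(\OO_L)$ equals its own commutator algebra, while the translations of the $v_k$ commute. So our one-parameter groups generate the Lie algebra $\C^N\oplus\mathfrak{sl}_N(\OO_L)$. A group generated by connected algebraic subgroups is a connected algebraic group. Therefore $H_0$ is invariant under $\C^N\times SL_N(\OO_L)$, which acts transitively on $\C^N\times\PP_L$.

\medskip\noindent\emph{Step 3: the stabilizer.} The field $H_0$ is determined by its value at $X=(1,0,\dots,0)$. At this point $W_j\cong\C^{N-1}$ and $W'_j\cong\OO_2^{N-1}$, with $W_{j+1}=\varepsilon W'_j$. The stabilizer contains the matrices $\operatorname{diag}(\det Q^{-1},Q)$, $Q\in GL_{N-1}(\OO_L)$, which act on these spaces by $(\det Q)\,Q$. Every invertible matrix has the latter form. So the value of $H_0$ is a scalar on $W_j$, or the multiplication by an element of $\OO_2$ on $W'_j$. Both statements follow.
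\end{proof}

\subsection{Proof of Theorem \ref{main}}

\noindent\emph{Step 1: leading parts.} The \emph{height} of a local family $K$ is the least $q\ge0$ such that each $K_{i,j}$ is a function of the rows $\le j+q$.

Let $K$ be a symmetry of height at most $q$, where $q\ge1$. Take a variation of the solution that vanishes on the rows below $j+q$. It changes neither the row $j-1$ of $K$ nor the coefficients of (\ref{lin}) on the rows $j-1,j$. So the variation of the row $j$ of $K$ lies in $W_j$, and we obtain a local map
\[
K^\sharp_j\colon W_{j+q}\to W_j .
\]
These maps vanish for all $j$ exactly when the height is less than $q$. If $q\ge2$, the coefficients of (\ref{lin}) on the rows $j,j+1$ do not change either. We then also obtain a local map $W'_{j+q}\to W'_j$, which induces $K^\sharp_{j+1}$ on the subspaces and $K^\sharp_j$ on the quotients.

The map $\rho_j=R^\sharp_j\colon W_{j+1}\to W_j$ is invertible. Indeed, by (\ref{rho}) the row $\bar v$ is recovered from $\underline v$, $v$ and $R$ through $g_x=\underline g_xR_{x+h}/R_x$.

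We shall prove the following statement by induction on $m$.
\begin{quote}
$(*)_m$\quad For $l\le m$, the symmetry $R_l$ is autonomous, rational, translation invariant and regular at linear solutions. It has height $l$, and $(R_l)^\sharp_j$ is a nonzero multiple of $\rho_j\cdots\rho_{j+l-1}$, with a factor independent of $j$.
\end{quote}
We already know $(*)_1$. Assume $(*)_m$.

\medskip\noindent\emph{Step 2: every symmetry $K$ of height $q\le m$ is a combination of $R_1,\dots,R_m$, $M$, the $P_l$ and (\ref{point}).} If $q\ge1$, Lemma \ref{schur} gives $K^\sharp_j=\kappa_j(R_q)^\sharp_j$ with constants $\kappa_j$. If $q\ge2$, its second part, applied to the quotient of the two maps $W'_{j+q}\to W'_j$, gives $\kappa_{j+1}=\kappa_j$. Subtracting $\kappa_0R_q$ then lowers the height.

So we may assume that $q\le1$. Put $K'=K-\kappa_jR$, with $\kappa_j=0$ if $q=0$. This family has height $0$, and by (\ref{R})
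\[
\A\bar K'-\B K'=\kappa_j-\kappa_{j+1}.
\]
Let $p\geq0$ be the least number such that each $K'_{i,j}$ is a function of the rows $j-p,\dots,j$. Suppose that $p\ge1$, and vary the row $j-p$ while keeping the higher rows fixed. The row $j+1$ of $K'$ does not change, so the variation $w$ of its row $j$ satisfies $\sum_lw_{i+\sigma(l)}/e_l=0$. Here $w$ does not depend on the row $j+1$, and the $1/e_l$ are linearly independent functions of that row. Hence $w=0$, contrary to the choice of $p$.

Thus $p=0$, and Lemma \ref{row} applies to $K'$. It shows that $\kappa_j-\kappa_{j+1}=\gamma$, where $\gamma=b_0+\dots+b_{N-1}$. Up to a combination of the $P_l$,
\[
K=\kappa_0R-\frac\gamma NM+a_{i+hj}+\Bigl(b_{i+hj}-\frac\gamma N\Bigr)v_{i,j},
\]
as required. If $K$ is autonomous, then $\gamma=0$ and $a,b$ are constant, so $b=0$. In this case $K$ is a combination of $1$, the $P_l$ and $R_1,\dots,R_m$.

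\medskip\noindent\emph{Step 3: values at linear solutions.} At the solution (\ref{vac}) we have
\[
P_l=\binom{lN-2}{ln-1}\bigl(\beta t^{-n}(1-t^N)\bigr)^{1-lN},\qquad R=\frac{\beta t^h}{n+ht^N}.
\]
The flow of $M$ preserves the family of linear solutions, and $\partial_Mg=NR-g$ on it. Also $M_{0,0}=-v_{0,0}$, so $R_{l+1}=\partial_MR_l+R_l$ at the origin. On linear solutions this becomes
\[
R_{l+1}=R_l+\frac{t(1-t^N)}{n+ht^N}\,\frac{dR_l}{dt}.
\]
So $R_l$ has poles of order $2l-1$ at the roots of $n+ht^N$ and is regular at $t=1$. The function $P_l$ is regular at those roots and has a pole of order $lN-1$ at $t=1$. Hence $1$, the $P_l$ and $R_1,\dots,R_m$ are linearly independent as functions of $t$. By Step 2, an autonomous symmetry of height $\le m$ that vanishes at all linear solutions is zero.

Each of $1,P_l,R_1,\dots,R_m$ is translation invariant and takes the same value at all sites of a linear solution. Therefore the bracket of any two of them vanishes at linear solutions.

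\medskip\noindent\emph{Step 4: the induction step.} The symmetry $[R,R_m]$ is autonomous and has height at most $m+1$. Its leading part is
\[
(R_m)^\sharp_j\,\rho_{j+m}-\rho_j\,(R_m)^\sharp_{j+1}=0
\]
by $(*)_m$. So its height is at most $m$, and $[R,R_m]=0$ by Step 3.

The derivation $\partial_M$ commutes with $\Lambda$, and $\Theta^{-1}\partial_M\Theta=\partial_M+N\partial_R$. Hence $R_{m+1}=[M,R_m]$ is autonomous. The formula $R_{m+1}=\partial_MR_m+R_m$ at the origin shows that it is rational, translation invariant and regular at linear solutions. It also shows that the height is at most $m+1$ and that $(R_{m+1})^\sharp_0=Nm\,(R_m)^\sharp_0\,\rho_m$. This proves $(*)_{m+1}$.

Steps 2 and 3 now hold for all $m$. So the listed symmetries span the algebra, and the autonomous ones commute. They are linearly independent because the $R_m$ have distinct heights, $M^\sharp_j=Nj\rho_j$ is not a constant multiple of $\rho_j$, and the $P_m$ have distinct positive orders. \qed

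\section{Conclusion}

We have settled the problems left open in \cite{S14} for every pair $(n,h)$. Equation (\ref{E}) is multidimensionally consistent, and the flows (\ref{Sv}) are polynomial, do not change when $n$ and $h$ are exchanged, and are its symmetries. For $n+h\ge3$ we have also found all its other local symmetries. The restriction in Theorem \ref{main} is necessary, since the lpKdV equation has a second master symmetry, in the direction $i$ \cite{RH}.

Two questions remain. We have not classified the conservation laws of (\ref{E}). Nor have we considered nonlocal symmetries, which would be the natural setting for the non-evolutionary equations of \cite{S14}.

\end{document}
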